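# A randomized polynomial kernel and a single-exponential algorithm for Max Lin above average

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crowston, Gutin, Jones, Kim and Ruzsa proved that if a weighted system of $m$ linear equations over $\mathbb F_2$ has maximum excess less than $k$, then its excess depends on only $O(k\log m)$ linear forms. We prove that, for integer weights, the excess is moreover computed exactly from these forms by a circuit of size $(k\log m)^{O(1)}$. The circuit can be found in randomized polynomial time. It follows that Max Lin Above Average has a randomized kernel of size polynomial in $k$. The best previous kernel had $2^{O(k\log k)}$ equations, and the existence of a polynomial kernel was posed as an open problem in 2011. We also give a deterministic polynomial compression, and we improve the deterministic running time from $2^{O(k\log k)}$ to $4^k$, up to polynomial factors.

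## 1. Introduction

Consider $m$ equations $v\cdot x=b$, where $0\ne v\in\mathbb F_2^n$, each with a positive integer weight. The *excess* $f(x)$ of an assignment $x$ is the weight of the satisfied equations minus the weight of the falsified ones. The problem **Max Lin AA**, introduced by Mahajan, Raman and Sikdar [4], asks whether $\max f\ge k$, where the integer $k\ge1$ is the parameter. (Some papers write $2k$ for our $k$.) We write $|I|$ for the length of the input.

A system is *irreducible* if its left-hand sides are distinct and span $\mathbb F_2^n$. In polynomial time, any system can be made irreducible without changing its maximum excess [1, 5].

### Previous results

The main theorem of Crowston, Gutin, Jones, Kim and Ruzsa [1] is the following.

> If $k\ge2$ and an irreducible system has $k\le m\le 2^{n/(k-1)}-2$, then an assignment of excess at least $k\,w_{\min}$ can be found in polynomial time. Here $w_{\min}$ is the least weight.

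They deduced that Max Lin AA is fixed-parameter tractable when $m\le 2^{o(n)}$. The numerical threshold leaves little room for improvement. Its exact value follows from a theorem of Nelson and Norin [6] on matroids (see Proposition 5).

Crowston, Fellows, Gutin, Jones, Rosamond, Thomassé and Yeo [2] built on [1] to obtain an algorithm with running time $2^{O(k\log k)}|I|^{O(1)}$. They also obtained a kernel with $O(k^2\log k)$ variables and $2^{O(k\log k)}$ equations, and asked whether there is a kernel of polynomial size. To my knowledge, these are the best previous bounds and the question has remained open. See [3] for a survey.

### New results

Write $\chi_v(x)=(-1)^{v\cdot x}$ and $\hat h(v)=\mathbb E_x h(x)\chi_v(x)$. The excess $f$ has integer Fourier coefficients and mean zero, so $\mathbb E|f|\le 2\max f$. Our central result applies to every function with integer coefficients and small $L^1$ norm.

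**Theorem 1.** *Let $f:\mathbb F_2^n\to\mathbb Z$ have integer Fourier coefficients, $m$ of them nonzero, and let $\mathbb E|f|\le K$. Given these coefficients and integers $K,q\ge1$, a randomized algorithm running in time $\mathrm{poly}(m,n,K,q)$ outputs a Boolean circuit of size $\mathrm{poly}(n,K,q)$. With probability at least $1-2^{-q}$, the circuit computes $f(x)$ exactly for every $x$.*

The size of the circuit does not depend on $m$. For comparison, $\hat f$ is an integer-valued function of spectral norm at most $K$. The quantitative idempotent theorem of Green and Sanders [7], as improved by Sanders [8], therefore gives circuits of size $\exp(K^{3+o(1)})\,n^{O(1)}$.

Theorem 1 strengthens the main theorem of [1] as follows.

**Theorem 2.** *Given a nonempty irreducible system and integers $k\ge2$ and $q\ge1$, a randomized algorithm running in time $\mathrm{poly}(|I|,k,q)$ does one of the following:*

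1. *it finds an assignment of excess at least $k$; or*
2. *it verifies that $n\le (k-1)\log_2\bigl(1+\frac m{k-1}\bigr)$ and outputs a circuit of size $(kq\log_2 2m)^{O(1)}$ for the excess function $f$.*

*The probability that it outputs a circuit that differs from $f$ anywhere is at most $2^{-q}$.*

In particular, if $\mathsf C(f)$ denotes the circuit complexity of the excess function, then
$$\max f\ \ge\ c\,\mathsf C(f)^{c}/\log_2 2m$$
for an absolute constant $c>0$.

**Theorem 3.** *Max Lin AA has:*

- *(a) a randomized polynomial kernel: a randomized polynomial-time algorithm maps each instance to an instance of Max Lin AA of total size $k^{O(1)}$, which has the same answer with probability at least $1-2^{-k}$;*
- *(b) a deterministic kernel with at most $k^2$ variables and fewer than $2^k$ equations;*
- *(c) a deterministic compression (a bikernel, in the terminology of [1]) of $O(k^6)$ bits into a decidable language.*

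**Theorem 4.** *Max Lin AA can be solved deterministically in time $4^k|I|^{O(1)}$, and with one-sided error in time $2^k|I|^{O(1)}$.*

Theorem 3(a) answers the question of [2] for randomized kernels. The degree of the polynomial is large, and I have not optimized it. I do not obtain a deterministic polynomial kernel: the target language in (c) is not known to lie in NP.

## 2. Tools

### 2.1 The exact threshold

For $t\ge1$, put $\nu_t(n)=\sum_{j=0}^{n-1}2^{\lfloor j/t\rfloor}$. This equals $\sum_{i=1}^t(2^{n_i}-1)$, where $n_1,\dots,n_t$ sum to $n$ and differ by at most one. By convexity, $\nu_t(n)\ge t(2^{n/t}-1)$.

The next proposition combines the greedy procedure of [1] with the count of Nelson and Norin [6]. It is included for completeness.

**Proposition 5.** *If $k\ge2$ and an irreducible system has $m<\nu_{k-1}(n)$, then an assignment of excess at least $k\,w_{\min}$ can be found in polynomial time.*

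*Proof.* Let $S$ be the set of left-hand sides. Call $L\subseteq S$ a *claw* if $L$ is linearly independent and $\mathrm{span}(L)\cap S=L$. On the affine subspace where the equations of a claw hold, every other equation holds with probability $1/2$. The method of conditional expectations therefore finds an assignment whose excess is at least the weight of the claw. So it suffices to find a claw of size at least $k$.

Since $\nu_{k-1}(0)=0$, we have $n\ge1$. Greedily find a maximal claw $L$, of size $l\ge1$. If $l\ge k$, we are done.

Otherwise, let $S'$ be the image of $S\setminus L$ in $\mathbb F_2^n/\mathrm{span}(L)$. It is a spanning set of nonzero vectors. By maximality of $L$, each element of $S'$ has at least two preimages in $S$. Since $l\le k-1$, the definition of $\nu$ gives $\nu_{k-1}(n)\le l+2\nu_{k-1}(n-l)$. Hence
$$|S'|\le (m-l)/2<\nu_{k-1}(n-l).$$
Recursively find a claw of size at least $k$ in $S'$. Choosing one preimage of each of its elements gives a claw in $S$. ∎

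The threshold is sharp. Take $k-1$ disjoint blocks of variables of nearly equal sizes. In each block, take all equations $v\cdot x=1$ with $v\neq0$, each of weight 1. Each block contributes at most 1 to the excess.

### 2.2 Finding large Fourier coefficients

We need the Goldreich–Levin algorithm [9] with nonadaptive queries and under an $L^2$ hypothesis. The standard proof, due to Rackoff, gives both.

**Lemma 6.** *Let $\tau,\gamma\in(0,1)$, with $1/\tau$ a power of two. There is a randomized algorithm with oracle access to $G:\mathbb F_2^d\to\mathbb Q$ that has the following properties.*

- *It uses $\mathrm{poly}(d,1/\tau,1/\gamma)$ queries and arithmetic operations.*
- *Its query points depend only on $d,\tau,\gamma$ and its random bits.*
- *It outputs a function $b:\mathbb F_2^d\to\tau\mathbb Z\cap[-1,1]$, as a list of nonzero values.*
- *If $\mathbb E G^2\le1$, then $\|b-\hat G\|_\infty\le\tau$ with probability at least $1-\gamma$.*

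*Proof.* Take the least $J=2^j-1$ with $J\ge 2(d+1)/(\gamma\tau^4)$. Choose independent uniform $z_1,\dots,z_j\in\mathbb F_2^d$. For $\sigma\in\mathbb F_2^j$ and $w\in\{0,e_1,\dots,e_d\}$, compute
$$E(\sigma,w)=\frac1J\sum_{0\ne s\in\mathbb F_2^j}G\Bigl(w+\sum_i s_iz_i\Bigr)(-1)^{\sigma\cdot s}.$$
For each $\sigma$, list the vector whose $i$th bit is 1 exactly when $E(\sigma,e_i)E(\sigma,0)<0$.

Fix $v$ with $|\hat G(v)|>\tau$; there are at most $\tau^{-2}$ such vectors. For $\sigma=(v\cdot z_i)_i$, the summands above are pairwise independent. Thus $E(\sigma,w)$ has mean $\chi_v(w)\hat G(v)$ and variance at most $1/J$. By Chebyshev's inequality, all such $v$ are listed, except with probability at most $(d+1)/(J\tau^4)\le\gamma/2$.

Now estimate the at most $J+1$ listed coefficients from $\lceil 8(J+1)/(\gamma\tau^2)\rceil$ fresh uniform points. By Chebyshev's inequality, all errors are at most $\tau/2$, except with probability at most $\gamma/2$. Round each estimate to the nearest element of $\tau\mathbb Z\cap[-1,1]$, and set $b=0$ off the list. ∎

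### 2.3 Random slices

Fix $x\in\mathbb F_2^n$, and let $y_1,y_2,\dots$ be independent uniform vectors in $\mathbb F_2^n$. For $h:\mathbb F_2^n\to\mathbb R$, define the *slice*
$$h^{[r]}(t)=h(x+t_1y_1+\dots+t_ry_r),\qquad t\in\mathbb F_2^r.$$
Linearly independent values of $t$ give independent uniform points of $\mathbb F_2^n$. In particular, the points with $t\ne0$ are uniform and pairwise independent.

Put $M_rv=(v\cdot y_1,\dots,v\cdot y_r)$. Expanding $h$ in characters gives the usual Fourier hashing identity (see, for example, [10]):
$$\widehat{h^{[r]}}(u)=\sum_{v:\,M_rv=u}\hat h(v)\chi_v(x).\tag{1}$$
So if $h$ has integer Fourier coefficients, then so does every slice.

**Lemma 7.** *Let $Q=2^r$. Suppose that $\|h\|_\infty\le\alpha Q$ and $\mathbb E h^2\le\alpha^2Q$. Then, for every $x$,*
$$\mathbb E_y\mathbb E_u\,\widehat{h^{[r]}}(u)^2\le2\alpha^2.$$
*If also $\|\hat h\|_\infty\le\alpha$, then*
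$$\mathbb E_y\mathbb E_u\,\widehat{h^{[r]}}(u)^4\le20\alpha^4.$$

*Proof.* Write $H=h^{[r]}$ and $Z=\mathbb E_u\hat H(u)^2=Q^{-2}\sum_tH(t)^2$. Separating the term $t=0$ gives $\mathbb E Z\le2\alpha^2$. By pairwise independence,
$$\operatorname{Var}Z\le Q^{-3}\,\mathbb E h^4\le Q^{-3}\|h\|_\infty^2\,\mathbb E h^2\le\alpha^4.$$
Hence $\mathbb E Z^2\le5\alpha^4$.

Next,
$$\mathbb E_u\hat H(u)^4=Q^{-4}\sum_{t^1+t^2+t^3+t^4=0}H(t^1)H(t^2)H(t^3)H(t^4).$$
We bound the expected contribution of three kinds of quadruples.

*Two entries are equal.* Then the other two are equal as well. These terms contribute at most $3\,\mathbb E Z^2\le15\alpha^4$.

*The entries are distinct and one is zero.* There are at most $4Q^2$ such quadruples. Each has expected product
$$h(x)\,\mathbb E_{a,b}\,h(x+a)h(x+b)h(x+a+b)=h(x)\sum_v\hat h(v)^3\chi_v(x).$$
By Parseval's identity, this is at most $\alpha Q\cdot\alpha\cdot\alpha^2Q$. These terms contribute at most $4\alpha^4$.

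*The entries are distinct and nonzero.* Then $t^1,t^2,t^3$ are linearly independent, so the expected product is $\sum_v\hat h(v)^4\le\alpha^4Q$. There are at most $Q^3$ such quadruples, and they contribute at most $\alpha^4$. ∎

## 3. Proof of Theorem 1

To compute $f(x)$, we maintain a sparse approximation to the slice $f^{[r]}$, with error at most $\varepsilon2^r$, while $r$ decreases to 0. Each step must halve the error. We achieve this by estimating the Fourier coefficients of the slice and rounding the estimates to integers.

The estimate treats $f$ as a sum of three parts. The large values of $f$ are read from the current approximation. The large Fourier coefficients of the rest are supplied by a short precomputed table. What remains has a small fourth moment, so rounding removes it almost everywhere.

### 3.1 Parameters

Let $D$ be the least power of two with $D\ge\max\{n,K,2^{28}\}$. Set
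$$R=2D,\qquad \eta=D^{-3},\qquad\varepsilon=D^{-10},\qquad\gamma=\frac1{100D}.$$
Since $|\hat f(v)|\le K$ for all $v$,
$$\|f\|_\infty\le 2^DD\le\varepsilon2^R.\tag{2}$$

At *level* $r\in\{1,\dots,R\}$, write $Q=2^r$ and $\lambda=D^{-7}Q$. Define
$$T_r(z)=\operatorname{sign}(z)\max\{|z|-\lambda,0\}.$$
This function is 1-Lipschitz and vanishes on $[-\lambda,\lambda]$. We apply it to functions pointwise.

Let $\ell_r=f-T_rf$. Then $|\ell_r|\le\min\{|f|,\lambda\}$, so
$$\mathbb E\ell_r^2\le\lambda D=\eta^2Q.\tag{3}$$

### 3.2 Preprocessing

This stage does not depend on $x$. Its three steps use independent random bits.

**Step 1.** Let $W'$ be the least power of two with $W'\ge\max\{1,\sum_v|\hat f(v)|\}$. At each level, apply Lemma 6 to $\ell_r/W'$ with $\tau=\eta/W'$, and multiply the output by $W'$. Except with probability at most $\gamma$, this gives a function $b$ with $\|b-\hat\ell_r\|_\infty\le\eta$. Define $p_r$ and $h_r$ by
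$$\hat p_r(v)=\begin{cases}b(v)&\text{if }|b(v)|\ge2\eta,\\0&\text{otherwise,}\end{cases}\qquad\qquad h_r=\ell_r-p_r.$$

Suppose this step succeeds. On the support of $\hat p_r$ we have $|\hat\ell_r|\ge\eta$, and therefore $|\hat p_r|\le2|\hat\ell_r|$. Everywhere, $|\hat h_r|\le\min\{|\hat\ell_r|,3\eta\}$. By (3), Parseval's identity and the Cauchy–Schwarz inequality,
$$|\operatorname{supp}\hat p_r|\le Q,\qquad\mathbb E p_r^2\le4\eta^2Q,\qquad\|p_r\|_\infty\le2\eta Q.\tag{4}$$
Since $\lambda\le\eta Q$, we also have
$$\|\hat h_r\|_\infty\le3\eta,\qquad\mathbb E h_r^2\le\eta^2Q,\qquad\|h_r\|_\infty\le3\eta Q.\tag{5}$$

**Step 2.** At each level, choose and store the random bits for one run of Lemma 6 in dimension $r$, with $\tau=\varepsilon/4$ and failure probability $\gamma$. These bits determine a query set $U_r\subseteq\mathbb F_2^r$ of size $D^{O(1)}$.

**Step 3.** Choose $y_1,\dots,y_R$. At each level, store the table of all triples $(u,v,\hat p_r(v))$ such that
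$$u\in U_r,\qquad \hat p_r(v)\ne0,\qquad M_rv=u.$$
If some table has more than $200D|U_r|$ entries, abort and output the zero circuit.

For $v\ne0$, the vector $M_rv$ is uniform. So if Step 1 succeeded, (4) shows that the expected size of the table is at most $2|U_r|$. Each level then causes an abort with probability at most $\gamma$.

Preprocessing takes time $\mathrm{poly}(m,D)$. Only the random bits of Step 2 and the tables are kept. Each triple has $O(D)$ bits, so the stored data have $D^{O(1)}$ bits.

### 3.3 Evaluation

Given $x$, we compute functions $a_r:\mathbb F_2^r\to\mathbb Q$, each represented by its list of nonzero values. Start with $a_R=0$. For $r=R,\dots,1$, define the following functions on $\mathbb F_2^r$:
$$A=\widehat{T_ra_r},\qquad B=\widehat{p_r^{[r]}},\qquad F=\operatorname{round}(A+B),\qquad G=F-A.$$
Here "round" gives a nearest integer, with a fixed rule for ties.

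We evaluate these functions only on $U_r$. For $u\in U_r$, the value $A(u)$ is computed from the list for $a_r$. The value $B(u)$ is computed from $x$ and the stored table, using (1).

Run Lemma 6 on $G$ with the stored random bits, obtaining $b_r$. Set
$$a_r'=T_ra_r+Qb_r,\qquad a_{r-1}(t)=a_r'(t,0).$$
Finally, output the integer nearest to the single value of $a_0$.

The support grows by at most $D^{O(1)}$ points per level. All values of $a_r$ are multiples of $\varepsilon/4$ and have absolute value at most $2^{R+1}$. Evaluation is therefore a deterministic computation taking $D^{O(1)}$ bit operations. By the standard simulation of algorithms by circuits, we can construct in time $D^{O(1)}$ a circuit for it, with the stored data hardwired.

### 3.4 Correctness for a fixed input

Fix $x$, and suppose that Step 1 succeeded at every level. Let
$$N_r=\#\{t:|f^{[r]}(t)|>\lambda/2\}.$$
Since $\mathbb E|f|\le D$, we have $\mathbb E_yN_r\le1+2QD/\lambda\le3D^8$.

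By (4) and (5), Lemma 7 applies to $p_r$ with $\alpha=2\eta$, and to $h_r$ with $\alpha=3\eta$. By Markov's inequality, each of the following three bounds fails with probability at most $\gamma$:
$$N_r\le300D^9,\qquad\mathbb E_uB(u)^2\le800D^{-5},\qquad\mathbb E_u\widehat{h_r^{[r]}}(u)^4\le162000\,D^{-11}.\tag{6}$$

We have $|G|\le|B|+\frac12$, so the second bound implies $\mathbb E G^2\le1$. The function $G$ at level $r$ is independent of the random bits stored for level $r$. Hence, with probability at most $\gamma$, it happens that $\mathbb E G^2\le1$ but the bound
$$\|b_r-\hat G\|_\infty\le\varepsilon/4\tag{7}$$
fails.

There are six possible failures at each level: Step 1, an abort, the three bounds in (6), and (7). With probability at least $1-6R\gamma=0.88$, none occurs. Assume this from now on.

**Claim.** *For $r=R,\dots,0$, we have $\|a_r-f^{[r]}\|_\infty\le\varepsilon2^r$.*

*Proof.* The case $r=R$ is (2). Assume the bound for some $r\ge1$, and put
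$$e=T_rf^{[r]}-T_ra_r,\qquad H=h_r^{[r]}.$$
Since $T_r$ is 1-Lipschitz, $|e|\le\varepsilon Q$. If $|f^{[r]}(t)|\le\lambda/2$, then $|a_r(t)|\le\lambda/2+\varepsilon Q\le\lambda$, and so $e(t)=0$. Therefore
$$\mathbb E_u\hat e(u)^2=Q^{-2}\sum_te(t)^2\le N_r\varepsilon^2\le300D^{-11}.\tag{8}$$

Let $\Phi=\widehat{f^{[r]}}$. By (1), $\Phi$ is integer-valued. The identity $f=T_rf+p_r+h_r$ gives
$$\Phi=A+B+\hat e+\hat H.$$
Fix $u$, and put $\rho=\max\{|\hat e(u)|,|\hat H(u)|\}$. If $\rho<1/4$, then $F(u)=\Phi(u)$. Otherwise,
$$|F(u)-\Phi(u)|\le2\rho+\tfrac12\le4\rho\le\min\{16\rho^2,\,256\rho^4\}.$$
In both cases,
$$|F(u)-\Phi(u)|\le16\,\hat e(u)^2+256\,\hat H(u)^4.$$
Averaging over $u$ and using (6), (8) and $D\ge2^{28}$, we get
$$\mathbb E_u|F(u)-\Phi(u)|\le4.2\cdot10^7\,D^{-11}\le\varepsilon/4.\tag{9}$$

By Fourier inversion,
$$\sum_uF(u)\chi_u(t)=T_ra_r(t)+Q\hat G(t),\qquad\sum_u\Phi(u)\chi_u(t)=f^{[r]}(t).$$
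By (7), the first sum is within $\varepsilon Q/4$ of $a_r'(t)$. By (9), the two sums differ by at most $\varepsilon Q/4$. Thus
$$\|a_r'-f^{[r]}\|_\infty\le\varepsilon Q/2=\varepsilon2^{r-1}.$$
Since $f^{[r-1]}(t)=f^{[r]}(t,0)$, the claim follows. ∎

At $r=0$, the claim says that $|a_0-f(x)|\le\varepsilon<1/2$. So the output is exactly $f(x)$.

### 3.5 All inputs at once

For each fixed $x$, the random circuit is correct with probability at least $0.88$. Construct $O(n+q)$ independent copies and take the majority of each output bit. By Hoeffding's inequality, the error probability at each $x$ is then at most $2^{-n-q}$. A union bound over $x$ proves Theorem 1. ∎

The time and size bounds used only $\|\hat f\|_\infty\le K$. The hypothesis $\mathbb E|f|\le K$ was needed only for correctness.

## 4. Proof of Theorem 2

If some equation has weight at least $k$, it is a claw by itself. As in Proposition 5, we then find an assignment of excess at least $k$. We may therefore assume that all weights are less than $k$, so the total weight $W$ is at most $km$.

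If $m<\nu_{k-1}(n)$, apply Proposition 5. Otherwise $m\ge(k-1)(2^{n/(k-1)}-1)$, which is the stated bound on $n$.

Now test $qW$ uniformly random assignments. If one has excess at least $k$, return it. If none does, run the algorithm of Theorem 1 with $K=2k$ and return its circuit. There are two cases to check.

- If $\mathbb E|f|\le2k$, the circuit is wrong with probability at most $2^{-q}$.
- If $\mathbb E|f|>2k$, then $\mathbb E\max\{f,0\}>k$, because $\mathbb E f=0$. Since $\max\{f,0\}\le k-1+W\mathbf 1_{f\ge k}$, we get $\Pr[f\ge k]>1/W$. So the tests all fail with probability at most $e^{-q}$. ∎

## 5. Proof of Theorem 4

The next lemma is Algorithm $\mathcal H$ of [1] in geometric form.

**Lemma 8.** *If $\max f\ge k$, then $f$ has mean at least $k$ on some affine subspace of codimension at most $k$.*

*Proof.* Fix $x^*$ with $f(x^*)\ge k$, and start with $Y=\mathbb F_2^n$. On a subspace $Y$, the function $y\mapsto f(x^*+y)$ is an integer combination of the characters of $Y$. Its coefficients sum to $f(x^*)$, and the coefficient of the trivial character is its mean.

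If this mean is less than $k$, some nontrivial character has coefficient at least 1. Replacing $Y$ by the kernel of that character increases the mean by that coefficient. The mean starts at 0, so it reaches $k$ within $k$ steps. ∎

If $n\le k$, use exhaustive search. Otherwise, as in Section 4, we may assume that $W\le km\le nm$.

Suppose the answer is yes. Let $\mathcal A$ be the subspace given by Lemma 8, and put $\psi=\mathbf 1_{\mathcal A}\cdot(f-k+1)$. Then
$$\mathbb E\psi\ge2^{-k},\qquad\psi\le W\mathbf 1_{f\ge k},\qquad\sum_v|\hat\psi(v)|\le W+k-1<2W.$$
The last bound holds because the Fourier $\ell^1$ norm is submultiplicative and equals 1 for $\mathbf 1_{\mathcal A}$, and because $k\le W$.

The first two bounds give $\Pr[f\ge k]\ge2^{-k}/W$. So the randomized algorithm simply tests $O(2^kW)$ uniform assignments.

For the deterministic algorithm we use a theorem of Alon, Goldreich, Håstad and Peralta [11]. For $0<\beta<1$, there is a multiset $X\subseteq\mathbb F_2^n$ of size $O((n/\beta)^2)$ such that $|\mathbb E_{x\in X}\chi_v(x)|\le\beta$ for all $v\ne0$. It can be listed in time $\beta^{-2}\,\mathrm{poly}(n,\log(1/\beta))$.

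Take $\beta=2^{-k}/(2W)$. Then
$$\mathbb E_{x\in X}\psi(x)\ge\mathbb E\psi-\beta\sum_v|\hat\psi(v)|>0.$$
So some $x\in X$ has $f(x)\ge k$. Testing all points of $X$ takes time $4^k|I|^{O(1)}$. ∎

## 6. Proof of Theorem 3

If $k>|I|$, the instance already meets all three size bounds. Assume that $k\le|I|$.

### Part (b)

Make the system irreducible. In each of the following cases, solve the instance in polynomial time and output a trivial equivalent instance.

- If $m=0$, the answer is no.
- If some weight is at least $k$, the answer is yes. After these two cases, $k\ge2$.
- If $m\ge2^k$, the deterministic algorithm of Theorem 4 runs in polynomial time.
- If $m<\nu_{k-1}(n)$, the answer is yes by Proposition 5.

In the remaining case, $2^{n/(k-1)}-1\le m\le2^k-1$. Hence $n\le k(k-1)$, which proves (b). In parts (a) and (c) we start from this remaining case.

### Part (a)

Apply Theorem 2 with $q=k$. If it finds an assignment, output a trivial yes-instance. Otherwise, since $m<2^k$, it returns a circuit $C$ of size $k^{O(1)}$.

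The question "is there an $x$ with $C(x)\ge k$?" is an instance of Circuit-SAT of size $k^{O(1)}$. We return to Max Lin AA through NP-completeness, as is done for the randomized kernel in [12]. Unweighted Max Cut is NP-complete [13]. So in time $k^{O(1)}$ we can compute a graph $(V,E)$ and an integer $c$ such that the graph has a cut of size at least $c$ if and only if such an $x$ exists.

Output the equations $z_i+z_j=1$ for $ij\in E$, each of weight 1, with parameter $2c-|E|$. If this number is not positive, output a trivial yes-instance instead.

The output has size $k^{O(1)}$. Its answer can be wrong only if an incorrect circuit was returned, which has probability at most $2^{-k}$.

### Part (c)

Let $S$ be the set of left-hand sides. We choose $y_1,\dots,y_r$ deterministically so that $M_r$ is injective on $S\cup\{0\}$. By conditional expectations, each new $y_i$ can be chosen to separate at least half of the pairs not yet separated. Thus $Q=2^r\le m(m+1)$, and $r\le2k$.

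For each $x\in\{0,e_1,\dots,e_n\}$, tabulate the slice $H_x=f^{[r]}$ based at $x$. By (1),
$$\hat H_x(M_rv)=\hat f(v)\chi_v(x)\qquad(v\in S),\tag{10}$$
and all other coefficients of $H_x$ vanish, including its mean. If some $H_x$ takes a value at least $k$, the answer is yes. Otherwise, $0<\mathbb E|H_x|\le2k$ for each of these slices.

We compress each slice $H$ by sampling characters, following Bruck and Smolensky [14]. If $t$ is drawn with probability proportional to $|H(t)|$, then
$$\hat H(u)=\mathbb E|H|\cdot\mathbb E_t\bigl[\operatorname{sign}(H(t))\chi_u(t)\bigr].$$
By Hoeffding's inequality and a union bound, $O(k^2r)$ samples estimate all $Q$ coefficients to within $1/3$, with probability at least $1/2$. Both the number of coefficients and the number of possible values of $t$ are polynomial in $m$. So suitable samples can be found deterministically in polynomial time, using the usual exponential pessimistic estimator [15].

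For each slice, store the samples, their signs and the rational number $\mathbb E|H|$. This takes $O(nk^2r^2)=O(k^6)$ bits in total.

The coefficients of each slice are integers, so rounding recovers them exactly. By (10), each nonzero value $\hat H_0(u)$ is the signed weight of one equation. The $i$th bit of its left-hand side is 1 exactly when $\hat H_{e_i}(u)=-\hat H_0(u)$. The stored string, together with $k$, therefore determines the whole instance. The target language consists of the strings that decode to yes-instances, and it is decidable. ∎
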